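\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\ls}{t_{\mathrm{LS}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat\rho}

\begin{document}
\title{Sharp characterizations of $L_2$ and relative entropy mixing via hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon and Peres showed that hitting times determine the $L_2$ mixing time $\tau_2$ and the relative entropy mixing time of a finite reversible Markov chain up to constant factors. We give characterizations which are sharp to first order. By comparing escape probabilities from a state with stationary escape probabilities, we determine $\tau_2$ up to an additive error $O(\rel\log(\ls/\rel))$, where $\rel$ is the relaxation time and $\ls$ is the Log-Sobolev time. The earlier error was $O(\ls)$. In particular, hitting times locate every worst-case $L_2$ cutoff. We show that the order of our error is optimal, and that the parameter of Hermon and Peres can miss the cutoff by a factor $4/3$. We also express the relative entropy as an integral of escape probabilities, up to a small error and a time shift of order $\rel$. Finally, we show that up to an $O(\rel)$ term the best constant in the entropy bound of Hermon and Peres is $2$, and we answer one of their questions in the negative.
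\end{abstract}

\section{Introduction}
Hitting times describe the $L_1$ mixing of a finite reversible Markov chain at two levels of precision. Their means give the order of the mixing time \cite{aldous,oliveira,PS}. Their distributions give the distance from equilibrium itself, up to a small error and a time shift of the order of the relaxation time $\rel$ \cite{BHP}. Only the second kind of result can identify the time of a cutoff. For mixing in $L_2$ and in relative entropy, Hermon and Peres \cite{HP} proved results of the first kind. Here we prove results of the second kind, with an additional logarithm in the $L_2$ case.

Throughout, $(X_t)$ is an irreducible reversible continuous-time chain on a finite set $\Omega$, with stationary distribution $\pi$, and $T_A:=\inf\{t:X_t\in A\}$. We write $\tau_{2,x}$ and $\tau_{\Ent,x}$ for the $L_2$ and relative entropy mixing times from $x$, and $\ls$ for the inverse of the Log-Sobolev constant (see \S\ref{s:pre}). When the subscript $x$ is dropped from a time parameter, the maximum over $x$ is meant. The letters $C,C',c$ denote positive absolute constants, which may change from line to line.

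Let $\rho_x$ and $\rho_{\Ent,x}$ be the least times $t$ at which, respectively,
\[
\Pr_x[T_{A^c}>t]\le \pi(A)+\tfrac12\sqrt{\pi(A)\pi(A^c)},\qquad
\Pr_x[T_{A^c}>t]\le \min\Big(\frac{C_{\Ent}}{|\log\pi(A)|},\frac{99}{100}\Big)
\]
for all $A$ with $\pi(A)\le1/2$. Here $C_\Ent$ is an absolute constant fixed in \cite{HP}. The main theorem of \cite{HP} states that
\begin{equation}\label{eq:HP}
\rho\le\tau_2\le\rho+C\ls\le C'\rho,\qquad \rho_\Ent\le\tau_\Ent\le C\rho_\Ent .
\end{equation}

\subsection{A sharp characterization of $\tau_2$}
The parameter $\rho$ measures a set by its stationary mass. We measure it instead by the function
\[
W_A(s):=\Pr_\pi[T_{A^c}>s],
\]
whose value at $0$ is $\pi(A)$. Let $\hr_x$ be the least $t\ge0$ such that
\begin{equation}\label{eq:defhr}
\Pr_x[T_{A^c}>t+s]\le W_A(s)+\tfrac12\sqrt{W_A(2s)-W_A(s)^2}
\end{equation}
for all $s\ge0$ and all $A$ with $\pi(A)\le1/2$. The case $s=0$ of \eqref{eq:defhr} is the condition defining $\rho_x$.

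\begin{theorem}\label{thm:L2}
For every finite irreducible reversible chain and every state $x$,
\begin{equation}\label{eq:main}
\rho_x\le\hr_x\le\tau_{2,x}\le\hr_x+2\rel\log(\ls/\rel)+C\rel .
\end{equation}
Consequently,
\begin{equation}\label{eq:main2}
\hr\le\tau_2\le\hr+2\rel\log(\hr/\rel)+C'\rel .
\end{equation}
\end{theorem}

In units of $\rel$, the error in \eqref{eq:main} is of the order of the logarithm of the error in \eqref{eq:HP}. It is $o(\tau_2)$ whenever $\rel=o(\tau_2)$.

\subsection{A hitting time formula for the relative entropy}
Let $D_x(t)$ be the relative entropy of the law of $X_t$ under $\Pr_x$ with respect to $\pi$. Define
\[
p_x(t,u):=\max\{\Pr_x[T_{A^c}>t]:\pi(A)\le e^{-u}\},\qquad I_x(t):=\int_1^\infty p_x(t,u)\,du .
\]

\begin{theorem}\label{thm:ent}
For every finite irreducible reversible chain, all $x\in\Omega$, $t\ge0$, $\delta\in(0,1]$ and $s\ge C\delta^{-2}\rel$,
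\begin{equation}\label{eq:ent}
D_x(t+s)\le(1+\delta)I_x(t)+\delta\quad\text{and}\quad I_x(t+s)\le(1+\delta)D_x(t)+\delta .
\end{equation}
Moreover,
\begin{equation}\label{eq:ent2}
\tau_\Ent\le2\rho_\Ent+C\rel .
\end{equation}
\end{theorem}

\subsection{Optimality of the bounds}
One might hope to remove the logarithm from \eqref{eq:main}, to keep the simpler parameter $\rho$ in the upper bound, or to lower the factor $2$ in \eqref{eq:ent2}. None of these is possible.

\begin{theorem}\label{thm:ex}
Each of the following holds for some sequence of finite irreducible reversible chains.
\begin{itemize}
\item[(a)] $\ls/\rel\to\infty$ and $\tau_2\ge\hr+\frac14\rel\log(\ls/\rel)-C\rel$.
\item[(b)] $\rel=o(\rho)$ and $\tau_2\ge(\frac43-o(1))\rho$.
\item[(c)] $\ls=o(\rho_\Ent)$ and $\tau_\Ent=(2+o(1))\rho_\Ent$.
\end{itemize}
\end{theorem}

\begin{remark}
Question 7.3 of \cite{HP} asks whether $\tau_\Ent\le\rho_\Ent+C/c_{\mathrm{MLS}}$, where $c_{\mathrm{MLS}}$ is the modified Log-Sobolev constant. Since $1/c_{\mathrm{MLS}}\le\ls/4$ (see e.g.\ \cite{STY}), part (c) gives a negative answer. The inequality fails even with $\ls$ in place of $1/c_{\mathrm{MLS}}$ and with any factor less than $2$ in front of $\rho_\Ent$.
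\end{remark}

\subsection{Organization of the paper}
Applications to cutoff are given in \S\ref{s:app}. Notation, quoted results and earlier work are collected in \S\ref{s:pre}. In \S\ref{s:over} we prove the lower bound in \eqref{eq:main} and outline the upper bound. Theorems \ref{thm:L2} and \ref{thm:ent} are proved in \S\ref{s:proofs}, and Theorem \ref{thm:ex} in \S\ref{s:ex}. The questions we leave open are listed in \S\ref{s:open}.

\section{Applications}\label{s:app}
\subsection{The location of the $L_2$ and $L_\infty$ cutoffs}
A sequence of reversible chains has a worst-case $L_2$ cutoff if and only if $\rel=o(\tau_2)$ \cite{CS08}. That criterion does not say at what time the cutoff occurs.

\begin{corollary}
If $\rel=o(\tau_2)$, then for every fixed $\eps>0$,
\[
\tau_2(\eps)=(1+o(1))\hr\quad\text{and}\quad\tau_\infty(\eps)=(2+o(1))\hr .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:poinc}, $|\tau_2(\eps)-\tau_2|\le\rel|\log(2\eps)|$. Now use \eqref{eq:main2} and the standard identity $\tau_\infty(\eps)=2\tau_2(\sqrt\eps)$.
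\end{proof}

\subsection{Cutoff in relative entropy}
Let $\hr_{\Ent,x}(\eps):=\min\{t:I_x(t)\le\eps\}$. The next statement is immediate from \eqref{eq:ent}.

\begin{corollary}
For $0<\delta<\eps$ there is a constant $C_{\eps,\delta}$ such that for every chain and every $x$,
\[
\hr_{\Ent,x}(\eps+\delta)-C_{\eps,\delta}\rel\le\tau_{\Ent,x}(\eps)\le\hr_{\Ent,x}(\eps-\delta)+C_{\eps,\delta}\rel .
\]
In particular, suppose that $\rel=o(\tau_\Ent)$. Then $\tau_\Ent(\eps)/\tau_\Ent(\eps')\to1$ for all $\eps,\eps'>0$ if and only if $\hr_\Ent(\eps)/\hr_\Ent(\eps')\to1$ for all $\eps,\eps'>0$.
\end{corollary}

\section{Propaedeutics}\label{s:pre}
\subsection{Distances, mixing times and killed chains}
Let $L$ be the generator, $H_t:=e^{tL}$ and $h_t(x,y):=H_t(x,y)/\pi(y)$. Our statements are invariant under rescaling of time, so we do not normalize $L$. Norms, variances and the inner product $\langle\cdot,\cdot\rangle$ are taken with respect to $\pi$. For $g\ge0$ let $\Ent(g):=\pi(g\log g)-\pi(g)\log\pi(g)$, so that $D_x(t)=\Ent(h_t(x,\cdot))$. Set
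\[
\tau_{p,x}(\eps):=\min\{t:\|h_t(x,\cdot)-1\|_p\le\eps\},\qquad \tau_{\Ent,x}(\eps):=\min\{t:D_x(t)\le\eps\}.
\]
The default value of $\eps$ is $1/2$.

For $A\subset\Omega$ let $L_A$ be the restriction of the matrix $L$ to $A$. Let $\la(A)$ be the least eigenvalue of $-L_A$, with $\la(\emptyset)=\infty$. The killed semigroup
\[
H^A_tg(y):=\E_y[g(X_t);T_{A^c}>t]
\]
is self-adjoint, and $\|H_t^Ag\|_2\le e^{-\la(A)t}\|g\|_2$. If $A'\subset A$ then $\la(A')\ge\la(A)$. Note that $W_A(2s)=\|H^A_s1\|_2^2$.

We use the classical supersolution bound. If $v>0$ and $-L_Av\ge\beta v$ on $A$, then $H^A_tv\le e^{-\beta t}v$ on $A$, and hence
\begin{equation}\label{eq:super}
\la(A)\ge\beta\quad\text{and}\quad\Pr_z[T_{A^c}>t]\le e^{-\beta t}\,v(z)/\min_Av\quad(z\in A).
\end{equation}

\subsection{The spectral gap, the Log-Sobolev constant and Starr's inequality}
Let $\mathcal E(g):=\langle-Lg,g\rangle$. The times $\rel$ and $\ls$ are the least constants for which $\Var(g)\le\rel\,\mathcal E(g)$ and $\Ent(g^2)\le\ls\,\mathcal E(g)$ for all $g$.

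\begin{fact}[see \cite{DS}]
We have $2\rel\le\ls$. For all $g$ and all $q\ge2$,
\begin{align}
\Var(H_tg)&\le e^{-2t/\rel}\Var(g),\label{eq:poinc}\\
\|H_tg\|_q&\le\|g\|_2\qquad\text{if }t\ge\tfrac14\ls\log(q-1).\label{eq:hyper}
\end{align}
\end{fact}

\begin{fact}[{\cite[\S1.2]{HP}}]\label{f:kappa}
Let $\kappa:=\max|\log\pi(A)|/\la(A)$. Here and in the next display, $A$ ranges over the sets with $0<\pi(A)\le1/2$. Then
\[
\frac1{2\rel}\le\min\la(A)\le\frac1{\rel}\quad\text{and}\quad\kappa\le\ls\le17\kappa\le51\rho .
\]
\end{fact}

\begin{fact}[Starr \cite{starr}; see {\cite[\S3.3]{HP}}]
Let $g^*:=\sup_{t\ge0}|H_tg|$. For $1<q<\infty$,
\begin{equation}\label{eq:starr}
\|g^*\|_q\le\frac q{q-1}\|g\|_q .
\end{equation}
\end{fact}

\subsection{Related work}
Basu, Hermon and Peres \cite{BHP} bounded the total variation distance by stopping the chain when it leaves a level set of a maximal function. Hermon and Peres developed this method to prove \eqref{eq:HP}. We borrow it in Proposition \ref{p:rec} and Lemma \ref{l:ent}. Our proof of the first inequality in \eqref{eq:ent} is a refinement of their truncation argument \cite[\S5.2]{HP}. The main new ingredients for Theorem \ref{thm:L2} are the two pruning lemmas of \S\ref{s:prune}.

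Stationary escape probabilities were proposed in \cite[\S3.2]{HP} as a way to describe hypercontractivity. Hermon \cite{H23} used stationary hitting times to characterize $\rel$ and the spectral profile up to constant factors. Chen and Saloff-Coste \cite{CS10} described the $L_2$ cutoff time in terms of eigenvalues and eigenfunctions, and Theorem \ref{thm:L2} is a probabilistic counterpart of their description. Of the three questions that close \cite{HP}, the first two were answered negatively by Salez, Tikhomirov and Youssef \cite{STY}. We know of no earlier answer to the third, and of no earlier sharpening of \eqref{eq:HP}.

\section{An overview of the approach}\label{s:over}
\subsection{Lower bounding $\tau_2$}\label{s:lower}
Let $G:=H^A_s1$. Then $\pi(G)=W_A(s)$ and $\Var(G)=W_A(2s)-W_A(s)^2$. By the Markov property and the Cauchy--Schwarz inequality,
\[
\Pr_x[T_{A^c}>t+s]\le\langle h_t(x,\cdot),G\rangle\le\pi(G)+\|h_t(x,\cdot)-1\|_2\sqrt{\Var(G)} .
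\]
Taking $t=\tau_{2,x}$ gives $\hr_x\le\tau_{2,x}$. We also record the elementary bounds
\begin{equation}\label{eq:thresh}
\tfrac12\sqrt{W_A(2s)}\le W_A(s)+\tfrac12\sqrt{W_A(2s)-W_A(s)^2}\le\sqrt{2W_A(2s)} .
\end{equation}

\subsection{Upper bounding $\tau_2$}
The paths responsible for a large $L_2$ distance may cross a heavy region quickly and then linger in a much lighter trap. Every set containing these paths is heavy, so $\rho$ underestimates their effect. For large $s$, however, $W_A(2s)$ sees only the trap. The difficulty is to find a set which contains the relevant paths and no irrelevant traps.

We view $\Psi(t):=\|h_t(x,\cdot)\|_2^2=h_{2t}(x,x)$ as the total weight of the loops of length $2t$ at $x$. We delete states and keep track of the weight of the loops that are destroyed.
\begin{itemize}
\item[Step 1:] One can raise $\la(A)$ by a small amount, at a cost controlled by the weight of longer loops in $A$ (Lemma \ref{l:A}).
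\item[Step 2:] One can halve $W_A$ at a given time, at a cost in longer loops controlled by escape probabilities (Lemma \ref{l:B}). By \eqref{eq:defhr} this cost is bounded. Repeated halving therefore bounds the weight of the longer loops in Step 1 (Proposition \ref{p:core}).
\item[Step 3:] By hypercontractivity, Steps 1 and 2 are needed only for a final portion of $[0,t]$, of length roughly $\ls$. Before that, the relevant paths lie in a set which the stationary chain is very unlikely to visit. This gives a recursive inequality for $\Psi$ (Proposition \ref{p:rec}).
\item[Step 4:] The recursion yields $\Psi(\hr_x+\rel)\le C(\ls/\rel)^4$, and \eqref{eq:poinc} finishes the proof.
\end{itemize}

\section{Proofs of the main results}\label{s:proofs}
\subsection{Two pruning lemmas}\label{s:prune}
Fix a function $f\ge0$. Write $\E_f:=\sum_y\pi(y)f(y)\E_y$ and
\[
Z_A(r):=\langle f,H^A_rf\rangle=\|H^A_{r/2}f\|_2^2,\qquad N_A(r):=\langle f,H^A_r1\rangle .
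\]
By the spectral theorem,
\begin{equation}\label{eq:mono}
e^{\beta r}Z_A(r)\text{ and }e^{\beta r}W_A(r)\text{ are non-increasing in $r$ whenever }\beta\le\la(A).
\end{equation}
Given $A'\subset A$, let $T:=T_{A\setminus A'}$ if this time precedes $T_{A^c}$, and $T:=\infty$ otherwise. The strong Markov property gives, for every $g$,
\begin{equation}\label{eq:first}
\langle f,(H^A_r-H^{A'}_r)g\rangle=\E_f[H^A_{r-T}g(X_T);T\le r].
\end{equation}
In both lemmas we write $F_r:=e^{\beta r}H^A_rf$.

\begin{lemma}\label{l:A}
Let $R>0$, $A\subset\Omega$ and $0\le\beta\le\la(A)$. There is $A'\subset A$ such that $\la(A')\ge\beta+1/R$ and
\[
\int_0^Re^{\beta r}[Z_A(r)-Z_{A'}(r)]\,dr\le82R\,e^{\beta R}Z_A(R).
\]
\end{lemma}
\begin{proof}
Let $w(r):=e^{-2|r-R|/R}$ and
\[
g_-:=\int_0^Rw(r)F_r\,dr,\qquad g_+:=\int_R^\infty w(r)F_r\,dr,\qquad g:=g_-+g_+ .
\]
The integrals converge because $\|F_r\|_2$ is bounded. Put $A':=\{y\in A:g_-(y)>3g_+(y)\}$.

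On $A$ we have $\partial_rF_r=(L_A+\beta)F_r$. Integration by parts gives
\[
-(L_A+\beta)g=w(0)f+\tfrac2R(g_--g_+)\quad\text{on }A.
\]
On $A'$ we have $g>0$ and $g_--g_+\ge g/2$. Also $-L_{A'}g\ge-L_Ag$ on $A'$, because $g\ge0$. Thus $-L_{A'}g\ge(\beta+1/R)g$ on $A'$, and \eqref{eq:super} gives $\la(A')\ge\beta+1/R$.

Next, $w\ge e^{-2}$ on $[0,R]$ and $g_-\le3g_+$ on $A\setminus A'$. So by \eqref{eq:first},
\begin{align*}
\int_0^Re^{\beta r}[Z_A(r)-Z_{A'}(r)]\,dr&=\E_f\Big[e^{\beta T}\int_0^{R-T}F_r(X_T)\,dr;\,T\le R\Big]\\
&\le3e^2\,\E_f[e^{\beta T}g_+(X_T);T\le R].
\end{align*}
When $T\le R$ we have $w(r)\le e^2w(r+T)$, and therefore
\[
e^{\beta T}g_+(X_T)\le e^2\int_{R+T}^\infty w(r)e^{\beta r}H^A_{r-T}f(X_T)\,dr .
\]
By \eqref{eq:first} and \eqref{eq:mono},
\[
\E_f[e^{\beta T}g_+(X_T);T\le R]\le e^2\int_R^\infty w(r)e^{\beta r}Z_A(r)\,dr\le\tfrac12e^2R\,e^{\beta R}Z_A(R).
\]
The claim follows since $3e^4/2<82$.
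\end{proof}

\begin{lemma}\label{l:B}
Let $\ell>0$, $A\ne\emptyset$ and $0\le\beta\le\la(A)$. Put
\[
Q:=\max_{3\ell\le r\le8\ell}e^{\beta r}N_A(r),\qquad V:=e^{4\beta\ell}W_A(4\ell).
\]
There is $A'\subset A$ such that $W_{A'}(4\ell)\le\frac12W_A(4\ell)$ and
\[
\int_{6\ell}^{7\ell}e^{\beta r}[Z_A(r)-Z_{A'}(r)]\,dr\le72\,\ell\,Q^2/V .
\]
\end{lemma}
\begin{proof}
If $Q=0$ then $f=0$ on $A$, and we take $A'=\emptyset$. Otherwise let $\theta:=8Q/V$ and
\[
g:=\int_{3\ell}^{7\ell}F_r\,dr,\qquad U:=\int_{3\ell}^{4\ell}e^{\beta r}H^A_r1\,dr,\qquad A':=\{y\in A:g(y)>\theta U(y)\}.
\]
By \eqref{eq:mono} applied to $A'$,
\[
\ell e^{4\beta\ell}W_{A'}(4\ell)\le\int_{3\ell}^{4\ell}e^{\beta r}W_{A'}(r)\,dr\le\langle1_{A'},U\rangle\le\frac{\langle1,g\rangle}\theta\le\frac{4\ell Q}\theta=\frac{\ell V}2 .
\]
This is the first claim.

The difference $Z_A(r)-Z_{A'}(r)$ is the stationary expectation of $f(X_0)f(X_r)$ on the event that during $[0,r]$ the path stays in $A$ and visits $A\setminus A'$. Either such a path or its time reversal makes this visit by time $r/2$. By reversibility and the strong Markov property,
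\[
e^{\beta r}[Z_A(r)-Z_{A'}(r)]\le2\,\E_f[e^{\beta T}F_{r-T}(X_T);T\le r/2].
\]
If $r\in[6\ell,7\ell]$ and $T\le r/2$, then $r-T\in[3\ell,7\ell]$ and $T\le7\ell/2$. Moreover $g\le\theta U$ on $A\setminus A'$. So the integral in the statement is at most
\[
2\theta\,\E_f[e^{\beta T}U(X_T);T\le7\ell/2]=2\theta\,\E_f\Big[\int_{3\ell+T}^{4\ell+T}e^{\beta r}H^A_{r-T}1(X_T)\,dr;\,T\le7\ell/2\Big].
\]
By \eqref{eq:first}, this is at most $2\theta\int_{3\ell}^{15\ell/2}e^{\beta r}N_A(r)\,dr\le9\theta\ell Q=72\ell Q^2/V$.
\end{proof}

\begin{proposition}\label{p:core}
Let $b\ge0$, $\ell\ge b+\ls$, $A_0\subset\Omega$, and let $n\ge1$ be an integer. Assume that
\begin{equation}\label{eq:hyp}
N_A(b+s)^2\le2\big(W_A(2s)+e^{-6n}\big)\quad\text{for all }A\subset A_0\text{ and }0\le s\le8\ell .
\end{equation}
Then for $0<\Delta\le\ell$,
\[
Z_{A_0}(2b+\Delta)\le\frac{C\ell}\Delta\Big(n^2+\frac{\|H_bf\|_2^2}n\Big).
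\]
\end{proposition}
\begin{proof}
Put $R:=7\ell$ and $S:=\|H_bf\|_2^2$. We first show that
\begin{equation}\label{eq:long}
e^{\beta R}Z_A(R)\le Cne^{2\beta b}+e^{-n}S\quad\text{if }A\subset A_0\text{ and }0\le\beta\le\min(\la(A),n/R).
\end{equation}
Suppose that $W_A(4\ell)\ge e^{-4n}$, and let $Q,V$ be as in Lemma \ref{l:B}. Since $12\beta\ell\le2n$, we have $e^{16\beta\ell-6n}\le V$. For $r\in[3\ell,8\ell]$, the number $s:=r-b$ lies in $[2\ell,8\ell]$. So by \eqref{eq:hyp} and \eqref{eq:mono},
\[
e^{2\beta r}N_A(r)^2\le2e^{2\beta b}\big(e^{2\beta s}W_A(2s)+e^{16\beta\ell-6n}\big)\le4e^{2\beta b}V .
\]
That is, $Q^2/V\le4e^{2\beta b}$. The same argument applies to subsets of $A$, with the same $\beta$. We may thus apply Lemma \ref{l:B} repeatedly, until we reach a set $A^\circ\subset A$ with $W_{A^\circ}(4\ell)<e^{-4n}$. This takes at most $6n$ steps, and possibly none. Summing the costs and using \eqref{eq:mono} gives
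\begin{equation}\label{eq:long2}
\ell e^{\beta R}Z_A(R)\le\int_{6\ell}^{7\ell}e^{\beta r}Z_A(r)\,dr\le Cn\ell e^{2\beta b}+\ell e^{6\beta\ell}Z_{A^\circ}(6\ell).
\end{equation}
Let $g:=H_\ell f$. As $\ell-b\ge\ls$, \eqref{eq:hyper} gives $\|g\|_4^2\le S$. Pointwise we have
\[
(H^{A^\circ}_{3\ell}f)^2\le(H^{A^\circ}_{2\ell}g)^2\le H^{A^\circ}_{2\ell}1\cdot H_{2\ell}(g^2).
\]
Hence $Z_{A^\circ}(6\ell)\le W_{A^\circ}(4\ell)^{1/2}\|g\|_4^2\le e^{-2n}S$. Since $6\beta\ell\le n$, \eqref{eq:long} follows from \eqref{eq:long2}.

Now apply Lemma \ref{l:A} successively with $\beta=k/R$, for $k=0,\dots,n-1$. We obtain sets $A_0\supset A_1\supset\dots\supset A_n$ with $\la(A_k)\ge k/R$. As $[2b,2b+\Delta]\subset[0,R]$, that lemma and \eqref{eq:long} give
\[
\int_{2b}^{2b+\Delta}[Z_{A_k}(r)-Z_{A_{k+1}}(r)]\,dr\le82R\,e^{-2\beta b}e^{\beta R}Z_{A_k}(R)\le CR(n+e^{-n}S).
\]
For the last set, \eqref{eq:mono} gives $\int_{2b}^\infty Z_{A_n}(r)\,dr\le Z_{A_n}(2b)R/n\le SR/n$. Adding these bounds,
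\[
\Delta Z_{A_0}(2b+\Delta)\le\int_{2b}^{2b+\Delta}Z_{A_0}(r)\,dr\le CR(n^2+S/n).\qedhere
\]
\end{proof}

\subsection{The upper bound on $\tau_2$}
Fix $x$, and recall that $\Psi(t)=\|h_t(x,\cdot)\|_2^2$. Note that $1\le\Psi\le1/\pi(x)$.

\begin{proposition}\label{p:rec}
If $t\ge\hr_x$ and $0<\Delta\le\ls$, then
\[
\Psi(t+\Delta/2)\le C\,\frac{\ls}\Delta\,\Psi(t)^{3/4}.
\]
\end{proposition}
\begin{proof}
Set $t':=t+\Delta/2$, $n:=\lceil\Psi(t)^{1/3}\rceil$, $q:=20n$ and
\[
b_0:=\ls(1+\tfrac14\log q),\qquad b:=\min(t,b_0),\qquad\ell:=b_0+\ls .
\]
Let $v:=h_{t'}(x,\cdot)/\sqrt{\Psi(t')}$, so that $\|v\|_2=1$ and $H_{t'}v(x)=\sqrt{\Psi(t')}$. Define
\[
A_0:=\{v^*>4\},\qquad B:=\Big\{\sup_{r\ge b_0}H_rv>4\Big\}\subset A_0 .
\]
By \eqref{eq:starr}, $\pi(A_0)\le1/4$. We shall apply Proposition \ref{p:core} to
\[
f(y):=\Pr_x[X_{t-b}=y,\ X_r\in B\text{ for all }0\le r<t-b]/\pi(y).
\]
By reversibility $H_bf\le h_t(x,\cdot)$, so $\|H_bf\|_2^2\le\Psi(t)$.

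Let $\sigma$ be the first time $r$ at which either $r<t-b$ and $X_r\notin B$, or $r\ge t-b$ and $X_r\notin A_0$. In the first case $b=b_0$, and so $t'-\sigma\ge b_0$. In both cases, therefore, $H_{t'-\sigma}v(X_\sigma)\le4$ on $\{\sigma\le t'\}$. By the strong Markov property,
\begin{equation}\label{eq:reduce}
\sqrt{\Psi(t')}\le4+\E_x[v(X_{t'});\sigma>t']=4+\langle f,H^{A_0}_{b+\Delta/2}v\rangle\le4+\sqrt{Z_{A_0}(2b+\Delta)} .
\end{equation}

We next show that the stationary chain rarely visits $B$. Let $g:=(H_{b_0-\ls}v)^*$. By \eqref{eq:hyper} and \eqref{eq:starr}, $\|g\|_q\le2$. For $r'\ge b_0$ and $0\le r\le\ls$,
\[
H_{r'}v=H_{\ls-r}(H_{r'-\ls+r}v)\le H_{\ls-r}g .
\]
Hence the martingale $(H_{\ls-r}g(X_r))_{0\le r\le\ls}$ exceeds $4$ whenever $X_r\in B$. Doob's inequality gives $\Pr_\pi[T_B\le\ls]\le4^{-q}\|g\|_q^q\le2^{-q}$. By stationarity,
\[
\Pr_\pi[T_B\le16\ell]\le(33+4\log q)2^{-q}\le e^{-6n}.
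\]

Now let $A\subset A_0$ and $0\le s\le8\ell$. Since $\pi(A\cup B)\le1/4$ and $t\ge\hr_x$, \eqref{eq:defhr} and \eqref{eq:thresh} give
\[
N_A(b+s)^2\le\Pr_x[T_{(A\cup B)^c}>t+s]^2\le2W_{A\cup B}(2s)\le2\big(W_A(2s)+e^{-6n}\big).
\]
This is \eqref{eq:hyp}. By \eqref{eq:reduce}, Proposition \ref{p:core} and the choice of $n$,
\[
\Psi(t')\le32+C\frac{\ls}\Delta\log(20n)\Big(n^2+\frac{\Psi(t)}n\Big)\le C'\frac{\ls}\Delta\Psi(t)^{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
The inequality $\rho_x\le\hr_x$ holds by definition, and $\hr_x\le\tau_{2,x}$ was proved in \S\ref{s:lower}. Let
\[
K:=\sup_{0<r\le\ls}(r/\ls)^4\,\Psi(\hr_x+r)<\infty .
\]
Proposition \ref{p:rec} with $t=\hr_x+r/2$ and $\Delta=r$ gives
\[
\Psi(\hr_x+r)\le C\frac{\ls}r\big(K(2\ls/r)^4\big)^{3/4}=8CK^{3/4}(\ls/r)^4 .
\]
Thus $K\le8CK^{3/4}$, so $K$ is bounded by an absolute constant. Taking $r=\rel$, we get
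\[
\|h_{\hr_x+\rel}(x,\cdot)-1\|_2\le C'(\ls/\rel)^2 .
\]
Now \eqref{eq:poinc} yields \eqref{eq:main}. Finally, \eqref{eq:main2} follows because $\ls\le51\rho\le51\hr$ by Fact \ref{f:kappa}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ent}}
Fix $x$ and $t$. Write $h:=h_t(x,\cdot)$, $p(u):=p_x(t,u)$, $m(u):=\pi(h1_{\{h>e^u\}})$ and
\[
Y(U):=\pi\big(h\log h\,1_{\{h>e^U\}}\big)=Um(U)+\int_U^\infty m(u)\,du .
\]

\begin{lemma}\label{l:ent}
Let $0<\gamma\le1/2$, $U\ge1$ and $U':=(1-\gamma)U$. Then
\begin{align}
Y(U)&\le\frac1{1-\gamma}\Big(U'p(U')+\int_{U'}^\infty p(u)\,du\Big)+\Big(2U+\frac4\gamma\Big)e^{-\gamma U/2},\label{eq:e1}\\
D_x(t+U\rel)&\le(1+\gamma)Y(U)+2e^{-\gamma U},\label{eq:e2}\\
D_x(t)&\ge(1-1/U)Y(U).\label{eq:e3}
\end{align}
\end{lemma}
\begin{proof}
The set $A:=\{h>e^u\}$ satisfies $\pi(A)\le e^{-u}$. By \eqref{eq:starr}, the set $B:=\{(1_A)^*>2e^{-\gamma u/2}\}$ satisfies $\pi(B)\le e^{-(1-\gamma)u}$. Stopping the chain at $T_{B^c}$ gives
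\[
m(u)=H_t(x,A)\le2e^{-\gamma u/2}+p((1-\gamma)u).
\]
Substituting this in the definition of $Y(U)$ proves \eqref{eq:e1}.

Let $g_1:=h1_{\{h\le e^U\}}$ and $g_2:=h-g_1$. The functional $\Ent$ is subadditive and decreases along the semigroup, so
\[
D_x(t+U\rel)\le\Ent(H_{U\rel}g_1)+\Ent(g_2).
\]
The first term vanishes if $g_1=0$. Otherwise, by $\Ent(g)\le\Var(g)/\pi(g)$ and \eqref{eq:poinc}, it is at most $e^{-2U}\pi(g_1^2)/\pi(g_1)\le e^{-U}$. The second term equals $Y(U)+m\log(1/m)$, where $m=m(U)$. Since $m\log(1/m)\le\gamma Um+e^{-\gamma U}$ and $Um\le Y(U)$, we obtain \eqref{eq:e2}.

Finally, $z\log z\ge z-1$ gives
\[
D_x(t)-Y(U)\ge\pi\big((h-1)1_{\{h\le e^U\}}\big)\ge-m(U)\ge-Y(U)/U,
\]
which is \eqref{eq:e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Let $0<\gamma\le1/4$, $U:=\gamma^{-2}$, $U':=(1-\gamma)U$ and $s:=4U\rel$. Both $D_x$ and $I_x$ are non-increasing, so it suffices to prove \eqref{eq:ent} for this $s$, with $C\gamma$ in place of $\delta$. Note that $Ue^{-\gamma U/2}\le C\gamma$.

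As $p$ is non-increasing, $(U'-1)p(U')\le\int_1^{U'}p(u)\,du$. So \eqref{eq:e1} gives $Y(U)\le(1+C\gamma)I_x(t)+C\gamma$. Together with \eqref{eq:e2}, this proves the first inequality in \eqref{eq:ent}.

For the second, let $u\ge1$ and $\pi(A)\le e^{-u}$. For every $a\ge0$,
\[
\Pr_x[T_{A^c}>t+s]\le\langle h,H^A_s1\rangle\le m(a)+e^aW_A(s).
\]
If $u\ge U$, take $a=(1-\gamma)u$ and use $W_A(s)\le e^{-u}$. If $u<U$, take $a=U'$ and use $W_A(s)\le e^{-s/(2\rel)}=e^{-2U}$, which follows from Fact \ref{f:kappa}. Integrating over $u$ gives
\[
I_x(t+s)\le\frac{Y(U')}{1-\gamma}+Ue^{-U}+\frac{e^{-\gamma U}}\gamma\le(1+C\gamma)D_x(t)+C\gamma,
\]
where the last step uses \eqref{eq:e3} with $U'$ in place of $U$.

To prove \eqref{eq:ent2}, let $t=2\rho_\Ent$. The Markov property at time $\rho_\Ent$ gives $p(u)\le(C_\Ent/u)^2$ for $u\ge1$. Then \eqref{eq:e1} and \eqref{eq:e2} with $\gamma=1/2$ give $D_x(t+U\rel)\le C/U$ for all $U\ge2$. It remains to choose $U$ to be a large absolute constant.
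\end{proof}

\section{Examples: proof of Theorem \ref{thm:ex}}\label{s:ex}
The three examples share a common form. Each state $z$ has a weight $\omega(z)>0$, and a distinguished state $o$ satisfies $\omega(o)=1>\sum_{z\ne o}\omega(z)$. We specify \emph{downward} rates $L(z,z')$ for certain pairs with $\omega(z)<\omega(z')$. The corresponding \emph{upward} rates are $L(z',z):=\omega(z)L(z,z')/\omega(z')$, and there are no other jumps. The chain is reversible with $\omega/2\le\pi\le\omega$, and $\pi(A)\le1/2$ if and only if $o\notin A$.

Let $d(z)$ be the total downward rate at $z\ne o$. In each example the total upward rate at $z$ is at most $d(z)/4$. Apply $(a-b)^2\ge a^2/2-b^2$ to each downward edge. For $g$ vanishing at $o$, this gives $\mathcal E(g)\ge\frac14\sum_{z\ne o}\pi(z)d(z)g(z)^2$. Hence $\la(A)\ge\frac14\min_Ad$ when $o\notin A$, and by Fact \ref{f:kappa},
\begin{equation}\label{eq:exbounds}
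\rel\le\max_{z\ne o}\frac4{d(z)},\qquad\ls\le68\max_{z\ne o}\frac{|\log\pi(z)|}{d(z)} .
\end{equation}

\subsection{The logarithm is necessary}
Let $n$ be large and $N:=4n^2$. The states are $o,x,y_1,\dots,y_n$, with
\[
\omega(x)=e^{-2N-6n},\quad\omega(y_k)=e^{-2N-2k},\quad L(x,y_k)=\frac{1+1/n}n,\quad L(y_k,o)=\la_k:=1+\frac kN .
\]
The rates $L(y_k,x)$ are at most $\eps:=e^{-4n}$. The $n$ traps $y_k$ will contribute comparable amounts to the $L_2$ distance, while each pair $(A,s)$ detects essentially one of them.

Let $v(x):=4n$, $v(y_k):=1$ and $v(o):=0$. Then
\begin{equation}\label{eq:v}
-Lv(x)\ge\Big(1+\frac1{2n}\Big)v(x),\qquad-Lv(y_k)\ge\Big(\la_k-\frac1{2N}\Big)v(y_k).
\end{equation}
By \eqref{eq:super}, $\la(\Omega\setminus\{o\})\ge1$ and $\Pr_z[T_o>r]\le4ne^{-r}$. Also $\la(\{y_1\})\le2$. Hence Fact \ref{f:kappa} and \eqref{eq:exbounds} give $1/4\le\rel\le1$ and $N\le\ls\le CN$. To prove part (a), it therefore suffices to show that
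\[
\tau_2\ge N+\tfrac12\log n-C\quad\text{and}\quad\hr\le N+C .
\]

Let $t=N+\theta$ with $0\le\theta\le n$. Paths with a single jump give
\[
H_t(x,y_k)\ge\frac1n\,e^{-(\la_k+\eps)t}\int_0^te^{-r/n}\,dr\ge ce^{-\theta}\sqrt{\pi(y_k)} .
\]
So $\|h_t(x,\cdot)\|_2^2\ge cne^{-2\theta}$, which proves the bound on $\tau_2$.

In the other direction, we claim that for all $y,z\ne o$,
\begin{equation}\label{eq:kernel}
\Pr_z[X_t=y,\,T_o>t]\le Ce^{-\theta}\sqrt{\pi(y)} .
\end{equation}
Paths with an upward jump contribute at most
\[
\int_0^t4ne^{-r}\cdot\eps\cdot4ne^{-(t-r)}\,dr\le e^{-\theta-N-3n}=e^{-\theta}\sqrt{\omega(x)} .
\]
The remaining paths contribute at most $e^{-(1+1/n)t}$ if $y=x$. If $y=y_k$, they contribute at most $e^{-\la_kt}\max\big(1,\frac{2/n}{1/n-k/N}\big)\le3e^{-\la_kt}$. This proves \eqref{eq:kernel}.

Now let $o\notin A$ and $G_s:=H^A_s1$. We show that
\begin{equation}\label{eq:onetrap}
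\sum_y\sqrt{\pi(y)}\,G_s(y)\le3\|G_s\|_2 .
\end{equation}
This is clear if $A\subset\{x\}$. Otherwise let $j$ be the least index with $y_j\in A$, and put $A':=A\setminus\{y_j\}$ and $\beta:=\la_j+1/(2N)$. By \eqref{eq:v}, $L_Av\le-\beta v$ on $A'$. Also $\partial_sG_s(y_j)\ge-\beta G_s(y_j)$. The function $\varphi_s:=G_s(y_j)v-G_s$ vanishes at $y_j$, so it satisfies $\partial_s\varphi_s\ge L_{A'}\varphi_s$ on $A'$. Since $\varphi_0\ge0$ and $e^{sL_{A'}}$ preserves positivity, $\varphi_s\ge0$ for all $s$. Thus $G_s(y_k)\le G_s(y_j)$ for $k>j$, while $G_s(y_k)=0$ for $k<j$. Summing a geometric series gives \eqref{eq:onetrap}.

By \eqref{eq:kernel}, \eqref{eq:onetrap} and the Markov property, $\Pr_z[T_{A^c}>t+s]\le Ce^{-\theta}\sqrt{W_A(2s)}$ for all $z$ and $s$. In view of \eqref{eq:thresh}, this gives $\hr\le N+C'$. \qed

\subsection{An almost deterministic delay}
From now on $M\to\infty$, and
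\[
\eps:=M^{-1/3},\qquad t_1:=(1+3\eps)M,\qquad\Lambda:=\lceil e^M\rceil .
\]
A \emph{track} is an integer interval $[a,b]$ with $a\ge\Lambda$ and $b=\lfloor ae^M\rfloor$. Its states have $\omega(i)=M^{-i}$ and $d(i)=i$, with $L(i,i-1)=i$ for $i>a$. Thus $L(i,i+1)=(i+1)/M$ for $i<b$. We require that the chain can leave the track only from $a$, or from $b$ at rate at most $M^{-2}$.

For real $j$ with $0<j\le\eps i$, the function $v(i)=i^j$ satisfies
\begin{equation}\label{eq:power}
i\,[v(i)-v(i-1)]-\frac{i+1}M[v(i+1)-v(i)]\ge\Big(j-\frac{j^2}{2i}-\frac{4j}M\Big)v(i)\ge(1-\eps)j\,v(i).
\end{equation}
We shall also use the inequality $(1-\eps)t_1\ge(1+\eps)M$.

\begin{lemma}\label{l:track}
\begin{itemize}
\item[(i)] If $A\ne\emptyset$ is contained in a track, then $\Pr_z[T_{A^c}>t_1]\le M^{-2\min A}$ for all $z$.
\item[(ii)] Started from $b$, with probability $1-o(1)$ the chain stays in the track until $T_a$, and $M-4\le T_a\le t_1$. This holds uniformly over tracks.
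\end{itemize}
\end{lemma}
\begin{proof}
(i) Take $j=\eps\min A$. By \eqref{eq:power}, $-L_Av\ge(1-\eps)jv$ on $A$, and $\max_Av/\min_Av\le e^{jM}$. So \eqref{eq:super} bounds the probability by $e^{-\eps jM}=\exp(-M^{1/3}\min A)$.

(ii) The probability of leaving the track from $b$ by time $t_1$ is at most $t_1/M^2=o(1)$. Part (i) with $A=[a+1,b]$ then gives the upper bound on $T_a$. On its way to $a$ the chain visits every $i\in[a+1,b]$. Its first holding times at these states are independent exponentials, with rates between $i$ and $(1+2/M)i$. Their sum has mean at least $(1-2/M)\log\frac{b+1}{a+1}\ge M-3$ and variance at most $1/a$. Chebyshev's inequality gives the lower bound.
\end{proof}

\subsection{The parameter $\rho$ can miss the cutoff}
Take one track $[a,b]$ with $a=\Lambda$ and $L(a,o)=a$. Add a state $y$ with
\[
\omega(y)=M^{-3a/2},\qquad L(y,o)=j:=\frac{3a\log M}{4M},\qquad L(y,a)=1 .
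\]
Then $L(a,y)=M^{-a/2}$ and $e^{-jM}=\sqrt{\omega(y)}$. By \eqref{eq:exbounds}, $\rel\le1$.

We first show that $\rho\le t_1$. By \eqref{eq:thresh} with $s=0$, it suffices to check that $\Pr_z[T_{A^c}>t_1]\le\frac12\sqrt{\pi(A)}$ whenever $z\in A$ and $o\notin A$. We may replace $A$ by its connected component containing $z$. If $A$ lies in the track, use Lemma \ref{l:track}(i). If $A=\{y\}$, the probability is at most $e^{-jt_1}=o(\sqrt{\omega(y)})$.

In the remaining case $a\in A$, so $\pi(A)\ge M^{-a}/2$. Put $v(i):=(i/a)^j$ on the track, $v(y):=1$, $v(o):=0$ and $j':=(1-\eps)j$. Since $j\le\eps a$, \eqref{eq:power} shows that $-Lv\ge j'v$ off $o$. Hence $\Pr_z[T_o>r]\le v(z)e^{-j'r}$. For $z=y$ and $r=t_1$ this is at most $M^{-3a/4}$. For $z$ in the track, decomposing at the first jump to $y$ gives
\[
\Pr_z[T_o>t_1]\le M^{-2a}+\int_0^{t_1}e^{jM-j'r}M^{-a/2}e^{-j'(t_1-r)}\,dr\le M^{-2a}+t_1e^{-\eps jM}M^{-a/2}.
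\]
Both bounds are $o(M^{-a/2})$, so $\rho\le t_1$.

Now let $t:=4M/3-5$ and start the chain at $b$. With probability $1-o(1)$ it reaches $a$ during $[M-4,t_1]$. With probability at least $M^{-a/2}/(3a)$, its next jump is to $y$ and occurs within one time unit. It then stays at $y$ until time $t$ with probability at least $e^{-(j+1)(M/3-1)}$. Since $M^{a/4}=e^{jM/3}$,
\[
\|h_t(b,\cdot)\|_2\ge\frac{H_t(b,y)}{\sqrt{\pi(y)}}\ge\frac{M^{a/4}}{4a}e^{-(j+1)(M/3-1)}=\frac{e^{j+1-M/3}}{4a}\to\infty .
\]
Thus $\tau_2\ge4M/3-5$. By \eqref{eq:HP} also $\rho\ge cM$, so $\rel=o(\rho)$. This proves part (b). \qed

\subsection{The factor 2 for relative entropy}
Let $n:=\Lambda^3$. Take the disjoint tracks $[a_k,b_k]$ with $a_k:=\Lambda^{2k}$, for $1\le k\le n+1$, and write $a:=a_{n+1}$. For $k\le n$ let
\[
L(a_k,o)=a_k,\qquad L(a,b_k)=a\alpha_k,\quad\text{where }\alpha_k:=\Lambda^{-2k-2}.
\]
The rest of the downward rate at $a$ leads to $o$. Since $b_k\le a/2$, the upward rates $L(b_k,a)$ are at most $\zeta:=aM^{-a/2}$. By \eqref{eq:exbounds}, $\rel\le1$ and $\ls\le C\log M$.

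Let $A$ be non-empty with $o\notin A$, and let $i:=\min A$. Then $|\log\pi(A)|\le i\log M+1$. To stay in $A$ until time $t_1$, the chain must remain in its initial track, or jump up from some $b_k$ to $a$, or first leave track $n+1$ by a jump to some $b_k\in A$. By Lemma \ref{l:track}(i),
\[
\Pr_z[T_{A^c}>t_1]\le M^{-2i}+\zeta t_1+\sum_{k\le n:\,b_k\ge i}\alpha_k\le\frac3{\Lambda i}.
\]
In the last step we used $\alpha_k\le1/(\Lambda b_k)$ and $\Lambda\le i\le\Lambda a$. The right side is $o(1/|\log\pi(A)|)$ and $o(1)$, uniformly in $A$. Hence $\rho_\Ent\le t_1$.

Now start at $x:=b_{n+1}$, and let $A_k$ be the union of tracks $k$ and $n+1$. Then $\pi(A_k)\le e^{-a_k}$. The chain leaves track $n+1$ for $b_k$ with probability $\alpha_k$. So two applications of Lemma \ref{l:track}(ii) give $\Pr_x[T_{A_k^c}>2M-8]\ge\alpha_k/2$. The intervals $[a_k/2,a_k]$ are disjoint, and therefore
\[
I_x(2M-8)\ge\sum_{k=1}^n\frac{a_k}2\cdot\frac{\alpha_k}2=\frac\Lambda4 .
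\]
By \eqref{eq:ent} with $\delta=1$, we get $\tau_\Ent\ge2M-C$. Together with $\rho_\Ent\le t_1$ and \eqref{eq:ent2}, this shows that $\rho_\Ent=(1+o(1))M$ and $\tau_\Ent=(2+o(1))M$. This proves part (c). \qed

\section{Open problems}\label{s:open}
We have determined the order of the error in \eqref{eq:main}, but not its constant.

\begin{question}
What is the least coefficient of $\rel\log(\ls/\rel)$ for which \eqref{eq:main} holds? It lies between $1/4$ and $2$.
\end{question}

The logarithm in Theorem \ref{thm:ex}(a) arises because \eqref{eq:defhr} tests one set at a time. One can instead test all sets against a single distribution. Let $\rho_x^\dagger$ be the least $t$ for which some distribution $\nu$ with $\|\nu/\pi-1\|_2\le1/2$ satisfies $\Pr_x[T_{A^c}>t+s]\le\Pr_\nu[T_{A^c}>s]$ for all $A$ and $s$. The argument of \S\ref{s:lower} gives $\hr_x\le\rho_x^\dagger\le\tau_{2,x}$.

\begin{question}
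Is $\tau_{2,x}\le\rho^\dagger_x+C\rel$ for every reversible chain?
\end{question}

\end{document}
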